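\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ARC}{ARC}
\DeclareMathOperator{\SLC}{SLC}
\DeclareMathOperator{\ZLC}{ZLC}
\newcommand{\PC}{\mathrm{PC}}

\title{Stringological sequence prediction\\ for programs with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
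Kosoy gave polynomial-time sequence predictors whose number of mistakes is quasilinear in the size of an automaton, a grammar or an arithmetic repetition system for the sequence. All these descriptions work by copying. We give such a predictor for \emph{programs}, whose subroutines take arguments and can print a different word on every call. It makes $2^{O(p^2)}\,m\log n$ mistakes on the first $n$ letters printed by a program of size $m$ in which each subroutine copies at most $p$ arguments, provided these are self-delimiting whenever there is more than one. This covers non-linear straight-line context-free tree grammars. The predictor is deterministic, and neither it nor its running time depends on $p$. It also matches the known bound for arithmetic repetition complexity, which can be $n^{1/2-o(1)}$ for programs of size $O(\log n)$. We reduce the case of arbitrary arguments to a classical open question on word equations, and observe that adding case analysis to the language makes prediction cryptographically hard.
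\end{abstract}

\section{Introduction}
\label{sec:intro}

Solomonoff induction makes few mistakes on every sequence printed by a short program, but it is uncomputable \citep{Hutter2024}. How much of a programming language can be kept if the predictor has to run in polynomial time?

\citet{Kosoy2026a,Kosoy2026b,Kosoy2026c} made this question precise. A description language assigns to each word a complexity $m$, the size of its smallest description. One wants a predictor that runs in time polynomial in the length $n$ of the word and makes $m\cdot\poly(\log n)$ mistakes. A vote among all descriptions achieves this mistake bound, but takes time exponential in $m$. A measure for which both demands can be met serves as a tractable substitute for Kolmogorov complexity.

Her papers meet them for automata that read the digits of the position, for straight-line programs (SLPs), and for restricted classes of zipline programs, which interleave words where SLPs concatenate them. Up to logarithmic factors, all these measures are at least the \emph{arithmetic repetition complexity} (ARC), and her predictor ARC-MUWU makes $O(\ARC(x)\log n)$ mistakes on a word $x$ \citep[Theorem~4.11]{Kosoy2026b}. Each of these descriptions works by copying. It says that a word which has been laid out once is laid out again elsewhere.

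What they lack is the feature that distinguishes a program from a grammar: a subroutine with arguments. Such a subroutine is a template, and its calls may print pairwise different words. To predict a call, one has to infer the template from other calls and apply it to arguments on which it has never been seen.

We show that this can be done in polynomial time. Our programs are SLPs whose nonterminals have parameters, that is, the macro grammars of \citet{Fischer1968} without choice or recursion. We call a program \emph{tame} if each subroutine either copies at most one of its arguments, or copies only self-delimiting arguments, such as terminated strings or expressions in Polish notation. Our main result (Theorem~\ref{thm:main}) is a single predictor, \emph{Analogy Voting}, that makes
\[
  2^{O(p^2)}\,m\log n
\]
mistakes on the output of any tame program of size $m$ with at most $p$ copied arguments per subroutine. It also makes $O(\ARC(x)\log n)$ mistakes on every word $x$. The first bound can be exponentially smaller than the second: the characteristic word of the squares has a tame program of size $O(\log n)$, while its ARC is at least $n^{1/2-o(1)}$ (Proposition~\ref{prp:separation}).

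The predictor sees neither the program nor the places where calls begin and end. A template can be almost as long as the word, so the candidates cannot be listed. One can name a template by pointing to earlier calls, but about $p$ calls may be needed to determine it, and this would put $p$ in the exponent of the running time. Our experts look at only two earlier calls, and each is responsible for only one argument. Individually they can be badly wrong. We prove that all but $2^{O(p^2)}$ calls of a subroutine are preceded by a family of calls in which every misleading coincidence is rare. The errors of the experts then average out.

For programs that are not tame, we show that prediction is governed by the length of chains of word equations (Theorem~\ref{thm:interpolation}). This settles the case of arguments of fixed length. It also reduces the general case, for each fixed $p$, to a long-standing question in combinatorics on words. In the other direction, if subroutines may branch on their arguments, then two self-delimiting parameters already make prediction cryptographically hard (Proposition~\ref{prp:hard}).

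Grammars with parameters are a standard model of compression for trees \citep{Lohrey2006,Kobayashi2012}. When no argument is copied, the number of parameters can be reduced to one at polynomial cost \citep{Lohrey2012}, and the output is not much more compressible than it is with an SLP. It is copying that gives the model its power. Learning a template from its instances goes back to \citet{Plotkin1970} for terms and to \citet{Angluin1980} for strings. Those works treat one template whose instances are given. Systems that learn whole libraries of subroutines \citep{Ellis2021,Cao2023} rely on search, and we know of no worst-case guarantee of the present kind for them.

We use several known ideas. The voting rule is Winnow \citep{Littlestone1988} with abstaining experts \citep{Blum1997,Freund1997}, and part of its analysis resembles that of Winnow on decision lists \citep{Klivans2006}. The use of such a vote for ARC is due to \citet{Kosoy2026b}. Our pruning of the derivation extends the comparison of LZ77 with grammars \citep{Rytter2003,Charikar2005}. Passing to a subfamily in which nothing further is popular is the basic step in proofs of the sunflower lemma \citep{Erdos1960,Alweiss2021}. For a single string parameter we rely on a theorem of \citet{Nowotka2018}.

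Three problems remain open. Like ARC-MUWU, our predictors store the whole history, and their running time is a polynomial of high degree; we prove no compression bound. We do not know whether the exponential dependence on $p$ is necessary when that degree is fixed. Finally, our result for several arbitrary string parameters is only conditional.

\section{Setting}
\label{sec:setting}

We use the framework of \citet{Kosoy2026a,Kosoy2026b}, with some additional notation for templates.

\subsection{Preliminaries and Notation}

The finite alphabet $\Sigma$ is fixed throughout, and logarithms are binary. Positions are numbered from $0$. We write $u[i:j]$ for $u[i]\cdots u[j-1]$, and abbreviate $u[0:j]$ to $u[:j]$ and $u[i:|u|]$ to $u[i:]$. The relation $u\sqsubseteq v$ means that $u$ is a prefix of $v$.

A \emph{pattern} over a set $V$ of variables is a word over $\Sigma\sqcup V$. A \emph{substitution} is a map $h:V\to\Sigma^*$, extended to patterns as the morphism that fixes the letters. An \emph{equation} is a pair of patterns, written $U=U'$. The substitution $h$ \emph{satisfies} it if $h(U)=h(U')$, and \emph{violates} it otherwise.

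We also fix a function $\ar:\Sigma\to\mathbb N$, which the predictor knows, and give the variables arity $0$. A \emph{term} is a pattern of the form $a\,t_1\cdots t_k$, where $a$ is a symbol of arity $k$ and $t_1,\dots,t_k$ are terms. Thus terms are trees in Polish notation. If one letter has arity $0$ and the others have arity $1$, the terms without variables are the strings that end at the first occurrence of that letter. Giving an opening bracket arity $2$ and a closing bracket arity $0$ allows nested brackets.

\subsection{The Prediction Protocol}

A predictor $\Pi$ is a deterministic machine whose state is a binary string. On round $t=0,1,\dots$ it guesses a letter from its state, learns $x[t]$, and updates the state. The number of wrong guesses on $x$ is denoted $M_\Pi(x)$.

\subsection{Efficiency Criteria}

A function $C:\Sigma^*\to\mathbb N$ with $C(x)\le|x|$ that does not increase on passing to a prefix is a \emph{word complexity measure}. (Kosoy's definition is more permissive.) The predictor $\Pi$ is \emph{statistically efficient} for $C$ if $M_\Pi(x)\le(C(x)+1)\poly(\log|x|)$. It is \emph{computationally feasible} if its state has size $\poly(|x|)$ and each round takes time polynomial in the size of the state.

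We compare with the following measure \citep[Section~4.1]{Kosoy2026b}. An \emph{arithmetic repetition system} for $x$ consists of single positions, called literals, and \emph{repetitions}
\begin{equation}
\label{eq:repetition}
  x[a+dk]=x[b+ek]\qquad(0\le k<\ell),
\end{equation}
with $d,e\ge1$, which hold in $x$. The repetition \eqref{eq:repetition} \emph{covers} the positions $b+ek$ for which $k<\ell$ and $a+dk<b+ek$. Every position must be a literal or be covered. The least total number of literals and repetitions is $\ARC(x)$.

\section{Program Complexity}
\label{sec:programs}

We first define programs and the associated complexity measure, and then present the predictor.

\begin{definition}
\label{def:program}
A \emph{program} $P$ is a finite list of \emph{subroutines}. A subroutine has a list of distinct variables, its \emph{parameters}, and a \emph{body}, which is an expression. An \emph{expression} is a possibly empty sequence of items, and an \emph{item} is one of the following:
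\begin{itemize}
\item a letter;
\item a parameter of the subroutine;
\item a \emph{call} $G(e_1,\dots,e_k)$, where $G$ is a later subroutine with $k$ parameters and the $e_i$ are expressions.
\end{itemize}
The first subroutine has no parameters.

The \emph{value} of an expression is the concatenation of the values of its items. Letters and parameters are their own values. The value of $G(e_1,\dots,e_k)$ is $\val(G)$ with its $i$-th parameter replaced by $\val(e_i)$, where $\val(G)$ is the value of the body of $G$. The value of the first subroutine is a word, denoted $\val(P)$.

Letters and parameters have size $1$, and a call has size $1+k+\sum_i|e_i|$. The size $|e|$ of an expression is the total size of its items, and $|P|$ is the total size of the bodies.
\end{definition}

\begin{definition}
\label{def:tame}
The \emph{invocations} of $P$ are defined inductively. The first subroutine, with the empty substitution, is an invocation. If $(F,h)$ is an invocation and $G(e_1,\dots,e_k)$ occurs in the body of $F$, at any depth of nesting, then $(G,h')$ is an invocation, where $h'$ maps the $i$-th parameter of $G$ to $h(\val(e_i))$.

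A parameter of $F$ is \emph{copied} if it occurs at least twice in $\val(F)$. The subroutine $F$ is \emph{delimited} if $h(y)$ is a term for every invocation $(F,h)$ and every copied parameter $y$. A program is \emph{tame} if each of its subroutines is delimited or has at most one copied parameter.
\end{definition}

\begin{definition}
\label{def:pc}
For $p\in\mathbb N$, the \emph{program complexity} $\PC_p(x)$ is the least size of a tame program $P$ with $x\sqsubseteq\val(P)$ in which every subroutine has at most $p$ copied parameters.
\end{definition}

There is no restriction on the number or the values of the parameters that are not copied. Clearly $\PC_p$ is a word complexity measure. An SLP is a program without parameters, so $\PC_p(x)$ is at most the size $\SLC(x)$ of the smallest SLP for $x$.

\begin{example}
\label{ex:champernowne}
Let $F_0(y)\to y$ and $F_{k+1}(y)\to F_k(y0)\,F_k(y1)$. Then $F_k(1)$ prints the binary numerals with $k+1$ digits in increasing order. So the first $n$ letters of the Champernowne word $1\,10\,11\,100\cdots$ have $\PC_1=O(\log n)$. They contain every binary word of a length $\ell$ with $2^\ell=\Omega(n/\log n)$. An SLP of size $m$ produces at most $m\ell$ distinct factors of length $\ell$ \citep{Charikar2005}, so their $\SLC$ is $\Omega(n/\log^2n)$.
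\end{example}

\begin{example}
\label{ex:law}
Give the letters $\mathtt 0$, $\mathtt s$, $\mathtt +$, $\mathtt =$ the arities $0,1,2,2$. Let $S_0\to\mathtt s$ and $S_{k+1}\to S_kS_k$, and put
\begin{align*}
R_0(y,z)&\to{\mathtt =}\,{\mathtt +}\,y\,z\,{\mathtt +}\,z\,y, & R_{k+1}(y,z)&\to R_k(y,z)\,R_k(y,S_k\,z),\\
T_0(y)&\to R_K(y,\mathtt 0), & T_{k+1}(y)&\to T_k(y)\,T_k(S_k\,y).
\end{align*}
Then $T_K(\mathtt 0)$ prints $4^K$ distinct instances of the commutative law. All arguments are terms, so this word has $\PC_2=O(K)$.
\end{example}

More generally, take a straight-line context-free tree grammar with $m$ nodes in its rules and at most $p$ parameters per nonterminal. Writing the rules in Polish notation gives a program of size at most $2m$ whose subroutines are all delimited. So the Polish notation of the generated tree has $\PC_p\le2m$, whether or not the grammar is linear.

One parameter already takes us far beyond arithmetic repetition.

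\begin{proposition}
\label{prp:separation}
Let $x\in\{\mathtt a,\mathtt b\}^n$ have $x[t]=\mathtt b$ exactly when $t+1$ is a square. Then
\[
  \PC_1(x)=O(\log n)\qquad\text{and}\qquad\ARC(x)\ge n^{1/2-o(1)}.
\]
\end{proposition}

See Appendix~\ref{sec:apx-lower} for the proof. The zipline complexity of these words is also large, namely at least $n^{1/4-o(1)}$, because $\ARC(x)\le2n^{1/4}\ZLC(x)$ \citep{Mayer2026}.

\subsection{Analogy Voting Algorithm}
\label{sec:algorithm}

An \emph{expert} is a rule that, given $x[:t]$, either votes for a letter or abstains. Our experts are indexed by tuples of natural numbers. An expert is \emph{present} on round $t$ if all its indices are at most $t$, and it abstains when it is not present. Algorithm~\ref{alg:vote} combines a pool of experts.

\begin{algorithm}[htbp]
\caption{Voting, round $t$}
\label{alg:vote}
\begin{enumerate}
\item Give weight $1$ to each expert that is present for the first time.
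\item Predict the first letter $\hat x_t$ whose voters have the largest total weight.
\item Observe $x[t]$. If $x[t]\ne\hat x_t$, multiply the weight of each voter for $x[t]$ by $3/2$ and the weight of each voter for $\hat x_t$ by $1/2$.
\end{enumerate}
\end{algorithm}

We use four kinds of experts. The last three have a start round $s$ among their indices. They refer to words in $x[:s]$, which are specified by their positions.

\textbf{Arithmetic experts.} The indices are $a,b$ and $d,e\ge1$. On a round $t=b+ek$ with $k\ge1$ and $a+dk<t$, the expert votes for $x[a+dk]$. These are essentially the hypotheses of ARC-MUWU.

\textbf{Letter experts.} The indices are $s$ and an interval $I=[a,a')$ with $a'\le s$. The expert compares the text from position $s$ onward with the earlier passage $x[a:a']$, skipping over terms where the two differ. Formally, on round $t$ it builds a partial map $\varphi_I$, the \emph{alignment}. Start with $(i,j)=(s,a)$ and repeat the following while $j<a'$:
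\begin{enumerate}
\item Set $\varphi_I(i)=j$. If $i=t$, stop.
\item If $x[i]=x[j]$, increase $i$ and $j$ by one.
\item Otherwise, if $x[i:t]$ and $x[j:a']$ both begin with terms, move $i$ and $j$ past these terms. If they do not, stop.
\end{enumerate}
The expert votes for $x[\varphi_I(t)]$ if $\varphi_I(t)$ is defined.

\textbf{Replacement experts.} The indices are $s$, two intervals $I_1,I_2$ as above, and the positions of three terms $u_1,u_2,v$ in $x[:s]$. The expert guesses that the new text has $v$ wherever the first passage has $u_1$ and the second has $u_2$. Formally, call $i\in[s,t]$ a \emph{match} if
\begin{itemize}
\item $x[i:t]$ is a proper prefix of $v$, and
\item for $l=1,2$, the position $\varphi_{I_l}(i)$ is defined and $u_l$ occurs there, entirely inside $I_l$.
\end{itemize}
If there is a match, the expert takes the least one, $i$, and votes for $v[t-i]$.

\textbf{Interpolation experts of type $(r,p)$.} The indices specify $s$, words $T_1,\dots,T_{r'}$ with $1\le r'\le r$, and substitutions $g_1,\dots,g_{r'},h$ on at most $p$ variables. All the words involved are factors of $x[:s]$. The expert finds a shortest pattern $S'$ with $g_l(S')=T_l$ for all $l$, breaking ties lexicographically. It votes for $h(S')[t-s]$ if this letter exists.

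To find $S'$, consider the graph on tuples $(j_1,\dots,j_{r'})$ with $0\le j_l\le|T_l|$. It has an edge labelled by the symbol $\sigma$ from $(j_l)_l$ to $(j_l+|g_l(\sigma)|)_l$ whenever $g_l(\sigma)$ occurs in $T_l$ at $j_l$ for every $l$. The admissible patterns are the labels of the paths from $(0)_l$ to $(|T_l|)_l$. So the vote is computable in time $(t+2)^{O(r)}$ for fixed $p$. This is a variant of the pattern automata of \citet{Angluin1980}.

\medskip
\textbf{Analogy Voting (AV)} is Algorithm~\ref{alg:vote} run on all arithmetic, letter and replacement experts, together with the interpolation experts of type $(6,1)$.

\begin{theorem}
\label{thm:main}
AV is computationally feasible. There is a constant $C$ such that for all $n\ge2$, $x\in\Sigma^n$ and $p\in\mathbb N$,
\begin{align}
  M_{\mathrm{AV}}(x)&\le 2^{C(p+1)^2}\,\PC_p(x)\log n, \label{eq:main}\\
  M_{\mathrm{AV}}(x)&\le C\,\ARC(x)\log n. \label{eq:main-arc}
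\end{align}
In particular, AV is statistically efficient for $\ARC$ and for every $\PC_p$.
\end{theorem}

See Appendix~\ref{sec:apx-av} for the proof. A word is determined by its length and the list of mistakes that AV makes on it. So the theorem also gives a polynomial-time lossless compressor, which uses $O(\PC_p(x)\log^2n)$ bits for each fixed $p$.

\section{Beyond Tame Programs}
\label{sec:beyond}

We now drop tameness and let the running time depend on $p$. The question becomes how many calls can reveal something new about one template.

\subsection{Chains of Substitutions}

\begin{definition}
\label{def:chain}
A \emph{chain} is a sequence of substitutions $h_0,h_1,\dots$ in which each $h_i$ with $i\ge1$ violates some equation satisfied by all of $h_0,\dots,h_{i-1}$. The \emph{chain number} of a set of substitutions is the supremum of the numbers of entries of the chains in it. The chain number of a subroutine is that of the substitutions in its invocations, restricted to its copied parameters.
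\end{definition}

\begin{proposition}
\label{prp:chains}
A set of substitutions on $p$ variables has chain number at most
\begin{enumerate}
\item $6$, if $p\le1$;
\item $p+1$, if all the values are terms;
\item $p+1$, if the length of the value of each variable is the same for all the substitutions.
\end{enumerate}
\end{proposition}

The first bound is a consequence of \citet{Nowotka2018}, the second is the usual elimination argument of unification, and the third uses the polynomial method of \citet{Saarela2015}. The proofs are in Appendix~\ref{sec:apx-interpolation}.

\subsection{Prediction by Interpolation}

\begin{theorem}
\label{thm:interpolation}
For all $r,p\ge1$ there is a computationally feasible predictor $\Pi_{r,p}$, taking time $n^{O(rp)}$ per round, with the following property. Let $P$ be any program whose subroutines have at most $p$ copied parameters and chain number at most $r$. If $x\sqsubseteq\val(P)$ has length $n\ge2$, then
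\[
  M_{\Pi_{r,p}}(x)=O(r^2p\,|P|\log n).
\]
\end{theorem}

See Appendix~\ref{sec:apx-interpolation} for the proof. With Proposition~\ref{prp:chains}, this gives $O(p^3|P|\log n)$ mistakes in time $n^{O(p^2)}$ for tame programs. The same holds if some subroutines instead copy arguments of fixed lengths.

A list of word equations is a \emph{decreasing chain} if each equation removes some solution of the system formed by the preceding ones \citep{Karhumaki2011}. Treat the letters as additional unknowns. Then the equations that witness a chain of $r$ substitutions, read backward, form a decreasing chain of $r-1$ equations in $p+|\Sigma|$ unknowns. Hence, \emph{if} the length of decreasing chains is bounded in terms of the number of unknowns, Theorem~\ref{thm:interpolation} gives a feasible predictor with $O(|P|\log n)$ mistakes for \emph{all} programs with at most $p$ copied parameters per subroutine, for each fixed $p$. No such bound is known, even for the more restricted independent systems of equations \citep{Karhumaki2011,Nowotka2018}.

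\subsection{Case Analysis}

Our subroutines pass their arguments around but never inspect them. This restriction cannot simply be removed. Suppose $\Sigma$ contains letters $0,1$ of arity $1$ and $\#$ of arity $0$. In a \emph{program with case analysis}, a subroutine may have two bodies. The first letter of its last argument, which must be $0$ or $1$, is deleted and selects the body.

We assume that there are constants $c,\varepsilon>0$ and distributions over Boolean functions of $\kappa$ bits with two properties. Each function has a branching program with at most $\kappa^c$ nodes. For large $\kappa$, no oracle algorithm with running time $2^{\kappa^\varepsilon}$ distinguishes a sample from a uniformly random function with advantage $1/2$. The functions of \citet{Naor2004} have these properties under subexponential forms of standard assumptions.

\begin{proposition}
\label{prp:hard}
Under this assumption, for every computationally feasible predictor and every large $n=2^\ell$ there is a word of length $n$ on which the predictor makes at least $n/3$ mistakes, and which is printed by a program with case analysis of size $\poly(\log n)$. The subroutines of this program have at most two parameters, and all its arguments are terms.
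\end{proposition}

This is an instance of the natural proofs argument of \citet{Razborov1997}. See Appendix~\ref{sec:apx-lower} for the proof.

\begin{thebibliography}{99}

\bibitem[Alweiss et~al.(2021)]{Alweiss2021}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang.
Improved bounds for the sunflower lemma.
\emph{Annals of Mathematics}, 194, 2021.

\bibitem[Angluin(1980)]{Angluin1980}
D.~Angluin.
Finding patterns common to a set of strings.
\emph{Journal of Computer and System Sciences}, 21, 1980.

\bibitem[Blum(1997)]{Blum1997}
A.~Blum.
Empirical support for Winnow and Weighted-Majority algorithms: results on a calendar scheduling domain.
\emph{Machine Learning}, 26, 1997.

\bibitem[Cao et~al.(2023)]{Cao2023}
D.~Cao, R.~Kunkel, C.~Nandi, M.~Willsey, Z.~Tatlock and N.~Polikarpova.
babble: learning better abstractions with e-graphs and anti-unification.
In \emph{POPL}, 2023.

\bibitem[Charikar et~al.(2005)]{Charikar2005}
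M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy, M.~Prabhakaran, A.~Sahai and A.~Shelat.
The smallest grammar problem.
\emph{IEEE Transactions on Information Theory}, 51, 2005.

\bibitem[Ellis et~al.(2021)]{Ellis2021}
K.~Ellis et~al.
DreamCoder: bootstrapping inductive program synthesis with wake-sleep library learning.
In \emph{PLDI}, 2021.

\bibitem[Erd\H{o}s and Rado(1960)]{Erdos1960}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{Journal of the London Mathematical Society}, 35, 1960.

\bibitem[Fischer(1968)]{Fischer1968}
M.~J. Fischer.
Grammars with macro-like productions.
In \emph{Symposium on Switching and Automata Theory}, 1968.

\bibitem[Freund et~al.(1997)]{Freund1997}
Y.~Freund, R.~Schapire, Y.~Singer and M.~Warmuth.
Using and combining predictors that specialize.
In \emph{STOC}, 1997.

\bibitem[Hutter et~al.(2024)]{Hutter2024}
M.~Hutter, D.~Quarel and E.~Catt.
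\emph{An Introduction to Universal Artificial Intelligence}.
CRC Press, 2024.

\bibitem[Karhum\"aki and Saarela(2011)]{Karhumaki2011}
J.~Karhum\"aki and A.~Saarela.
On maximal chains of systems of word equations.
\emph{Proceedings of the Steklov Institute of Mathematics}, 274, 2011. arXiv:1506.02913.

\bibitem[Klivans and Servedio(2006)]{Klivans2006}
A.~Klivans and R.~Servedio.
Toward attribute efficient learning of decision lists and parities.
\emph{Journal of Machine Learning Research}, 7, 2006.

\bibitem[Kobayashi et~al.(2012)]{Kobayashi2012}
N.~Kobayashi, K.~Matsuda, A.~Shinohara and K.~Yaguchi.
Functional programs as compressed data.
\emph{Higher-Order and Symbolic Computation}, 25, 2012.

\bibitem[Kosoy(2026a)]{Kosoy2026a}
V.~Kosoy.
Stringological sequence prediction I: efficient algorithms for predicting highly repetitive sequences.
arXiv:2603.26852, 2026.

\bibitem[Kosoy(2026b)]{Kosoy2026b}
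V.~Kosoy.
Stringological sequence prediction II: right-to-left automaticity and related complexity measures.
arXiv:2607.17369, 2026.

\bibitem[Kosoy(2026c)]{Kosoy2026c}
V.~Kosoy.
Stringological sequence prediction III: layered ziplines and a tradeoff between efficiency and expressivity.
arXiv:2609.19940, 2026.

\bibitem[Laine and Plandowski(2011)]{Laine2011}
M.~Laine and W.~Plandowski.
Word equations with one unknown.
\emph{International Journal of Foundations of Computer Science}, 22, 2011.

\bibitem[Littlestone(1988)]{Littlestone1988}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm.
\emph{Machine Learning}, 2, 1988.

\bibitem[Lohrey and Maneth(2006)]{Lohrey2006}
M.~Lohrey and S.~Maneth.
The complexity of tree automata and XPath on grammar-compressed trees.
\emph{Theoretical Computer Science}, 363, 2006.

\bibitem[Lohrey et~al.(2012)]{Lohrey2012}
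M.~Lohrey, S.~Maneth and M.~Schmidt-Schau\ss.
Parameter reduction and automata evaluation for grammar-compressed trees.
\emph{Journal of Computer and System Sciences}, 78, 2012.

\bibitem[Mayer(2026)]{Mayer2026}
M.~G. Mayer.
Copying along arithmetic progressions cannot simulate interleaving with polylogarithmic loss.
arXiv:2611.20980, 2026.

\bibitem[Naor and Reingold(2004)]{Naor2004}
M.~Naor and O.~Reingold.
Number-theoretic constructions of efficient pseudo-random functions.
\emph{Journal of the ACM}, 51, 2004.

\bibitem[Nowotka and Saarela(2018)]{Nowotka2018}
D.~Nowotka and A.~Saarela.
An optimal bound on the solution sets of one-variable word equations and its consequences.
In \emph{ICALP}, 2018. arXiv:1805.09535.

\bibitem[Plotkin(1970)]{Plotkin1970}
G.~Plotkin.
A note on inductive generalization.
\emph{Machine Intelligence}, 5, 1970.

\bibitem[Razborov and Rudich(1997)]{Razborov1997}
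A.~Razborov and S.~Rudich.
Natural proofs.
\emph{Journal of Computer and System Sciences}, 55, 1997.

\bibitem[Rytter(2003)]{Rytter2003}
W.~Rytter.
Application of Lempel--Ziv factorization to the approximation of grammar-based compression.
\emph{Theoretical Computer Science}, 302, 2003.

\bibitem[Saarela(2015)]{Saarela2015}
A.~Saarela.
Systems of word equations, polynomials and linear algebra: a new approach.
\emph{European Journal of Combinatorics}, 47, 2015. arXiv:1401.7498.

\end{thebibliography}

\appendix

\section{Voting}
\label{sec:apx-voting}

In this appendix we analyse Algorithm~\ref{alg:vote} for an arbitrary pool. Fix $x\in\Sigma^n$, and let $\lambda\ge1$ be such that at most $2^\lambda$ experts are present on the last round. The symbol $\lambda$ keeps this meaning in the later appendices.

\begin{lemma}
\label{lem:vote}
Fix an expert and a time $T\le n$. Among the rounds $t<T$ on which the algorithm makes a mistake, let the expert vote correctly on $R$ and incorrectly on $W$. Then
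\[
  R\le2\lambda+2W.
\]
\end{lemma}

\begin{proof}
On a mistake, the voters for $\hat x_t$ weigh at least as much as the voters for $x[t]$. So the update does not increase the total weight. The total grows only when experts arrive, and therefore never exceeds $2^\lambda$. If the expert is not present before time $T$, then $R=0$. Otherwise its weight at time $T$ is at least $(3/2)^R2^{-W}$. Hence $R\log(3/2)\le\lambda+W$, and $\log(3/2)>1/2$.
\end{proof}

\begin{lemma}
\label{lem:copy}
If the pool contains the arithmetic experts, then the algorithm makes at most $1+2\lambda$ mistakes on the positions covered by any one repetition \eqref{eq:repetition} that holds in $x$.
\end{lemma}

\begin{proof}
Consider the expert with indices $a,b,d,e$. On a covered round $t=b+ek$ with $k\ge1$, all four indices are at most $t$, so the expert is present, and it votes correctly. It casts no other vote before time $T=b+e(\ell-1)+1$. Apply Lemma~\ref{lem:vote} with $W=0$, and add one mistake for $k=0$.
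\end{proof}

\section{Parsing the Output of a Program}
\label{sec:apx-parsing}

In this appendix we cut the output of a program into few phrases, each of which can be inferred from the text before it. Fix a program $P$, not necessarily tame, and write $X=\val(P)$.

\subsection{Segments}

When a call begins, its arguments need not have been printed yet. We therefore cut each template at the first occurrences of its parameters. For a subroutine $F$, write
\[
  \val(F)=S_0\,z_1\,S_1\,z_2\cdots z_j\,S_j,
\]
where $z_1,\dots,z_j$ are the first occurrences of the distinct variables in $\val(F)$. We call $S_0,\dots,S_j$ the \emph{segments} of $F$. Segments with different $F$ or different indices count as different, even if they are equal as patterns. Let $V(S)$ be the set of variables that occur in the segment $S$. Then $V(S_i)\subseteq\{z_1,\dots,z_i\}$, and all the variables in $V(S_i)$ are copied parameters.

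\begin{definition}
\label{def:instance}
An \emph{instance} of the segment $S_i$ of $F$ is a pair $(h,s)$ such that
\begin{itemize}
\item $(F,h)$ is an invocation,
\item $X[:s]$ ends with $h(S_0z_1\cdots S_{i-1}z_i)$, and
\item $X[s:]$ begins with $h(S_i)$.
\end{itemize}
Its \emph{text} is this occurrence of $h(S_i)$, and its \emph{substitution} is the restriction of $h$ to $V(S_i)$.
\end{definition}

In particular, all the values of the substitution of an instance $(h,s)$ occur in $X[:s]$.

\begin{lemma}
\label{lem:pieces}
There are numbers $c(S)$, one for each segment, with $\sum_Sc(S)\le|P|$ and the following property. The text of any instance $(h,s)$ of a segment $S$ of $F$ splits into $c(S)$ consecutive parts. Each part is a letter, a word that occurs in $X[:s]$, or the text of an instance of a segment of a subroutine later than $F$.
\end{lemma}

\begin{proof}
We turn each expression into a list of \emph{pieces}, item by item. A letter or a parameter is a single piece. For a call $G(e_1,\dots,e_k)$ with $\val(G)=S'_0z'_1\cdots z'_jS'_j$, let $e(z')$ denote the expression passed for the parameter $z'$. The list for this call is
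\[
  \langle S'_0\rangle,\ \text{the pieces of }e(z'_1),\ \langle S'_1\rangle,\ \dots,\ \text{the pieces of }e(z'_j),\ \langle S'_j\rangle.
\]
Here $\langle S'_i\rangle$ is a single \emph{segment piece}. Its value is $S'_i$ with each $z'$ replaced by $\val(e(z'))$. By induction, the values of the pieces of an expression $e$ concatenate to $\val(e)$. Since $j\le k$, there are at most $|e|$ pieces.

Apply this to the body of $F$. Any variable in the value of $\langle S'_i\rangle$ comes from $\val(e(z'_l))$ for some $l\le i$, and the pieces of $e(z'_l)$ precede $\langle S'_i\rangle$. So the first occurrence of each variable in $\val(F)$ is a piece by itself. These pieces divide the remaining ones into blocks, one for each segment of $F$. Let $c(S)$ be the number of pieces in the block of $S$. Then $\sum_Sc(S)\le|P|$.

Now let $(h,s)$ be an instance of $S$, and split its text into the images under $h$ of the pieces in the block. A parameter piece in the block belongs to $V(S)$, so its image occurs in $X[:s]$. Consider a segment piece $\langle S'_i\rangle$ whose image begins at position $s'$, and let $(G,h')$ be the invocation produced by its call. The image of the piece is $h'(S'_i)$. By Definition~\ref{def:instance}, $X[:s']$ ends with the image of \emph{all} the pieces of the body that precede $\langle S'_i\rangle$. The last of these, starting from $\langle S'_0\rangle$, have the image $h'(S'_0z'_1\cdots S'_{i-1}z'_i)$. So $(h',s')$ is an instance of $S'_i$.
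\end{proof}

\subsection{Phrases}

An \emph{explanation rule} for a segment $S$ specifies when a substitution on $V(S)$ is \emph{explained} by a finite list of such substitutions. The empty list explains nothing. The rule has \emph{capacity} $N$ if the following holds: any list of substitutions of instances of $S$, in which no entry is explained by the list of its predecessors, has at most $N$ entries. We will use two rules, one in each of the next two appendices.

\begin{lemma}
\label{lem:phrases}
Suppose every segment has an explanation rule of capacity $N$, and let $x\sqsubseteq X$ be non-empty. Then $x$ splits into at most $N|P|$ consecutive phrases. A phrase starting at position $s$ is one of the following:
\begin{enumerate}
\item a letter;
\item a word that occurs in $x[:s]$;
\item a prefix of the text of an instance $(h,s)$ of a segment $S$, whose substitution is explained by the substitutions of at most $N$ instances of $S$ with texts inside $x[:s]$.
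\end{enumerate}
\end{lemma}

\begin{proof}
We build an ordered tree, depth first and from left to right. The root is the instance at position $0$ of the only segment of the first subroutine. On reaching an instance of a segment $S$, we \emph{expand} it unless its substitution is explained by the list of the substitutions of the instances of $S$ expanded so far. The children of an expanded instance are the parts given by Lemma~\ref{lem:pieces}, except those that are empty or start at or after position $|x|$.

At most $N$ instances of each segment are expanded. So there are at most $N\sum_Sc(S)\le N|P|$ nodes other than the root. The root is expanded, and the leaves, cut off at the end of $x$, split $x$ into phrases.

Along a branch, the subroutines move strictly later in the list. So when we reach an instance $(h,s)$ of $S$, no previously expanded instance of $S$ is its ancestor. All of them lie to its left, and their texts are inside $x[:s]$. Each leaf is therefore of one of the three kinds.
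\end{proof}

A phrase of the second kind is covered by one repetition with $d=e=1$. By Lemma~\ref{lem:copy}, a phrase of either of the first two kinds costs at most $1+2\lambda$ mistakes.

\section{Interpolation}
\label{sec:apx-interpolation}

In this appendix we prove Proposition~\ref{prp:chains} and Theorem~\ref{thm:interpolation}.

\subsection{Terms and Elimination}

A substitution is \emph{term-valued} if all its values are terms. Such a substitution has no empty values.

\begin{lemma}
\label{lem:terms}
\leavevmode
\begin{enumerate}
\item No term is a proper prefix of another term.
\item At each position of a term there starts a term contained in it. Hence two occurrences of terms in a pattern are nested or disjoint.
\item Let $g$ be term-valued. If $U$ is a term, so is $g(U)$. If $g(U)$ begins with a term, so does $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each symbol $a$ the weight $\ar(a)-1\ge-1$. By induction, a pattern is a term exactly when its weight is $-1$ and its proper prefixes have non-negative weight. This gives the first claim. The second claim and the first half of the third follow from the recursive definition of terms. For the second half, note that $g$ preserves weights, and that a pattern begins with a term exactly when some prefix has negative weight. A prefix of $g(U)$ that ends strictly inside the image of a variable weighs at least as much as the prefix that ends just before this image. So the shortest prefix of $g(U)$ of negative weight is the image of a prefix of $U$.
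\end{proof}

Let $A$ be a set of term-valued substitutions on $V$, and let $Z\subseteq V$. A map $\theta$ from $V$ to patterns over $Z$ \emph{reduces $A$ to $Z$} if $g(\theta(y))=g(y)$ for all $g\in A$ and $y\in V$. The identity reduces $A$ to $V$. If $\theta$ reduces $A$ and $\theta(U)=\theta(U')$, then every member of $A$ satisfies $U=U'$.

\begin{lemma}
\label{lem:eliminate}
Let $\theta$ reduce $A$ to $Z$, and let $\theta(U)\ne\theta(U')$. If $A'\subseteq A$ is non-empty and all its members satisfy $U=U'$, then $A'$ can be reduced to a proper subset of $Z$.
\end{lemma}

\begin{proof}
The members of $A'$ satisfy $\theta(U)=\theta(U')$. Delete the longest common prefix of the two sides, obtaining $Q=Q'$. Neither side is empty, since the substitutions have no empty values. The first symbols of $Q$ and $Q'$ differ, so they cannot both be letters. Say $Q$ begins with the variable $z$.

For $g\in A'$, the word $g(Q')$ begins with the term $g(z)$. By Lemma~\ref{lem:terms}, $Q'$ begins with a term $W$, and $g(W)=g(z)$ for every $g\in A'$. Since $W\ne z$, comparing lengths shows that $z$ does not occur in $W$. Replacing $z$ by $W$ in all the values of $\theta$ reduces $A'$ to $Z\setminus\{z\}$.
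\end{proof}

\subsection{Proof of Proposition~\ref{prp:chains}}

Let $h_0,\dots,h_k$ be a chain. For $1\le i\le k$, let $E_i$ be an equation that $h_0,\dots,h_{i-1}$ satisfy and $h_i$ violates. The $h_i$ are distinct.

\textbf{One variable.} The case $p=0$ is trivial. For $p=1$, identify a substitution with its value. We use two published results on equations in one variable with constants.
\begin{itemize}
\item A finite solution set has at most three elements \citep{Nowotka2018}.
\item If the two sides are different patterns and the solution set is infinite, then it equals $\{(uv)^ju:j\ge0\}$ for some words $u,v$ with $uv$ primitive \citep{Laine2011}.
\end{itemize}
For $i\ge4$, the equation $E_i$ has the four solutions $h_0,\dots,h_3$, so its solution set has the second form. The longest of these four words, $w$, is a prefix of $(uv)^\omega$ of length at least $3|uv|$. By the periodicity lemma of Fine and Wilf, $w$ determines the primitive word $uv$. Also, $u$ is a prefix of $uv$ with $|u|\equiv|w|\pmod{|uv|}$, which leaves at most two choices for $u$. So the equations $E_i$ with $i\ge4$ have at most two different solution sets. These sets are pairwise distinct, because $h_i$ violates $E_i$ and satisfies $E_{i'}$ for $i'>i$. Hence $k\le5$.

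\textbf{Terms.} Put $A_i=\{h_0,\dots,h_i\}$. Suppose $i\ge1$ and $\theta$ reduces $A_i$ to $Z$. Since $h_i$ violates $E_i$, the map $\theta$ does not make the two sides of $E_i$ equal. By Lemma~\ref{lem:eliminate}, $A_{i-1}$ reduces to a proper subset of $Z$. Starting from $A_k$ and the set of all $p$ variables, we get $k\le p$.

\textbf{Fixed lengths.} Encode the letters by distinct positive integers, and a word $w$ by the polynomial $[w]=\sum_iw[i]\xi^i$. This encoding is injective. Associate with $h$ the point $([h(y)])_y\in\mathbb Q(\xi)^p$. Since the lengths are fixed, $[h(U)]$ is an affine function of this point, with coefficients that depend only on $U$ and the lengths. So $E_i$ defines an affine subspace that contains the points of $h_0,\dots,h_{i-1}$ but not that of $h_i$. The $k+1$ points are therefore affinely independent, and $k\le p$. \qed

\subsection{Proof of Theorem~\ref{thm:interpolation}}

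The \emph{interpolation rule} says that $h$ is explained by a non-empty list if $h$ satisfies every equation over $V(S)$ that all the entries of the list satisfy.

\begin{lemma}
\label{lem:interpolate}
Let $S$ be a segment of a subroutine with at most $p$ copied parameters and chain number at most $r$. Then the interpolation rule has capacity $r$. If the pool contains the interpolation experts of type $(r,p)$, then a phrase of the third kind for $S$ under this rule costs at most $2\lambda$ mistakes.
\end{lemma}

\begin{proof}
A list in which no entry is explained by its predecessors is a chain, so it has at most $r$ entries. Now let the phrase come from the instance $(h,s)$. The instances that explain it in Lemma~\ref{lem:phrases} form such a list, with substitutions $g_1,\dots,g_{r'}$ and $r'\le r$. Their texts $T_l=g_l(S)$ lie in $x[:s]$, and so do the values of all the $g_l$ and of $h$. These data therefore define an interpolation expert with start round $s$.

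The expert finds a pattern $S'$ with $g_l(S')=T_l$ for all $l$, since $S$ is one such pattern. All the $g_l$ satisfy $S'=S$, so $h$ does too. Thus the expert abstains before $s$ and votes correctly throughout the phrase. Apply Lemma~\ref{lem:vote} at the end of the phrase, with $W=0$.
\end{proof}

Let $\Pi_{r,p}$ be Algorithm~\ref{alg:vote} with the arithmetic experts and the interpolation experts of type $(r,p)$. Each expert has $O(rp)$ indices, so we can take $\lambda=O(rp\log n)$. The weights are rational numbers with $O(n)$ bits, and a round takes time $n^{O(rp)}$. By Lemmas~\ref{lem:phrases} and~\ref{lem:interpolate}, $x$ splits into at most $r|P|$ phrases, each costing at most $1+2\lambda$ mistakes. \qed

\section{Analogy Voting}
\label{sec:apx-av}

In this appendix we prove Theorem~\ref{thm:main}. Fix $p$, and put
\[
  D=2\cdot3^{p+1}.
\]
Until the last subsection, $S$ is a segment of a delimited subroutine, $V=V(S)$ has at most $p$ elements, and all substitutions are term-valued substitutions on $V$.

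\subsection{Spread Families}

\begin{definition}
\label{def:spread}
The \emph{spread rule} says that $h$ is explained by a list if the list has a non-empty sublist $H$ with the following two properties.
\begin{enumerate}
\item The variables can be numbered $y_1,\dots,y_k$ so that $|g(y_1)|\le\dots\le|g(y_k)|$ for every $g\in H$.
\item Every equation over $V$ that $h$ violates is satisfied by at most $|H|/D$ entries of $H$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:spread}
The spread rule has capacity $p!\,(2D)^p$.
\end{lemma}

\begin{proof}
Take a list with more than $p!\,(2D)^p$ entries. It has a sublist $A$ with more than $(2D)^p$ entries whose lengths are all sorted by the same numbering of $V$. We shrink $A$ while maintaining a map $\theta$ that reduces it to some $Z\subseteq V$. At the start, $\theta$ is the identity.

Suppose some equation $U=U'$ with $\theta(U)\ne\theta(U')$ is satisfied by at least $|A|/(2D)$ entries of $A$. Then replace $A$ by these entries, and use Lemma~\ref{lem:eliminate} to make $Z$ smaller. This can happen at most $p$ times, so when the process stops we still have $|A|\ge2$. At that point every equation is satisfied either by all the entries of $A$ or by fewer than $|A|/(2D)$ of them.

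Let $h$ be the last entry of $A$, and let $H$ consist of the others. Then $|H|\ge|A|/2$. An equation that $h$ violates is satisfied by fewer than $|A|/(2D)\le|H|/D$ entries. So $h$ is explained by its predecessors.
\end{proof}

\subsection{Alignments and Matches}

Fix an instance $(h,s)$ of $S$ and a round $t$ inside its text. A \emph{reference} is an instance of $S$ whose text lies in $x[:s]$. Each position of $S$ has an \emph{image} in the text of each instance, which is one letter or the value of one variable. Let $q$ be the position of $S$ whose image in the text of $(h,s)$ contains $t$.

\begin{lemma}
\label{lem:align}
Let $I$ be the interval occupied by the text of a reference, let $\varphi_I$ be the alignment built on round $t$, and let $s\le i\le t$.
\begin{enumerate}
\item If $i$ is the start of the image of a position of $S$, then $\varphi_I(i)$ is the start of the image of the same position in the reference.
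\item If $i$ lies in the image of an occurrence of a variable, but not at its start, and $\varphi_I(i)$ is defined, then $\varphi_I(i)$ lies in the image of the same occurrence in the reference, but not at its start.
\end{enumerate}
\end{lemma}

\begin{proof}
First run the alignment procedure with access to all of $X$. If the two pointers stand at the starts of two terms, then they reach the ends of these terms at the same step. Indeed, if the first letters differ, both terms are skipped at once. If they agree, the terms have the same number of immediate subterms, and we apply induction to these in turn. Both pointers advance at every step, so in between they are strictly inside the two terms.

At the image of a letter of $S$, both pointers advance by one. So, by induction along $S$, the pointers enter the images of each position together. This proves both claims for the unrestricted run. The run on round $t$ is the part of that run with $i\le t$, because a term skipped on the way to such an $i$ lies in $x[:t]$.
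\end{proof}

For a variable $y\in V$ and references with substitutions $g_1,g_2$, let $E(y,g_1,g_2)$ be the replacement expert with start round $s$, the intervals of the two references, and
\[
  u_1=g_1(y),\qquad u_2=g_2(y),\qquad v=h(y).
\]
These three terms occur in $x[:s]$, so the expert is present from round $s$ on. We allow the two references to coincide.

\begin{lemma}
\label{lem:match}
If $S[q]=y$, then $E(y,g_1,g_2)$ votes correctly on round $t$. If it votes incorrectly on round $t$, then one of the following holds.
\begin{enumerate}
\item[(A)] Some occurrence in $S$ of a term $G$ contains the position $q$, and the equation $G=y$ is satisfied by $g_1$ and $g_2$ and violated by $h$.
\item[(B)] $S[q]$ is a variable $y'$ with $|g_1(y)|<|g_1(y')|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be a match. Then $x[i:t]$ is a proper prefix of the term $v$. By Lemma~\ref{lem:terms}, any term that starts at $i$ must therefore contain the position $t$. There are two cases.

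Suppose $i$ lies in the image of an occurrence of a variable $y'$, but not at its start. A term starts at $i$ and is contained in this image. So the image contains $t$, and the occurrence is the one at $q$. By Lemma~\ref{lem:align}, the term $u_1=g_1(y)$ starts strictly inside $g_1(y')$, so it is a proper subterm of $g_1(y')$. Thus (B) holds.

Otherwise, $i$ is the start of the image of a position $q'\le q$. By Lemma~\ref{lem:align} and the definition of a match, $g_1(S[q':])$ begins with $g_1(y)$ and $g_2(S[q':])$ begins with $g_2(y)$. By Lemma~\ref{lem:terms}, $S[q':]$ begins with a term $G$, and $g_1$ and $g_2$ both satisfy $G=y$. The term $h(G)$ starts at $i$, so it contains $t$. Hence this occurrence of $G$ contains $q$. If $h(G)=h(y)$, then $v[t-i]=x[t]$. If not, (A) holds. This proves the second claim.

Finally, let $S[q]=y$, and let $i_0$ be the start of the image of $q$. By Lemma~\ref{lem:align}, $i_0$ is a match, and $v[t-i_0]=x[t]$. A smaller match would fall under the second case with $q'<q$. Then $G$ would properly contain $y$, contradicting $g_1(G)=g_1(y)$. So $i_0$ is the least match.
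\end{proof}

\subsection{The Cost of a Phrase}

\begin{lemma}
\label{lem:phrase-cost}
AV makes at most $D\lambda$ mistakes on a phrase of the third kind for $S$ under the spread rule.
\end{lemma}

\begin{proof}
Let the phrase be $[s,T)$, coming from the instance $(h,s)$. Take $H$ and $y_1,\dots,y_k$ from Definition~\ref{def:spread}. Each entry of $H$ comes with a reference. Among the mistakes of AV in the phrase, let $M_0$ be the number on images of letters of $S$, and let $M_j$ be the number on images of $y_j$. Put $M=\sum_{j=0}^kM_j$. All the experts used below abstain before round $s$, and we apply Lemma~\ref{lem:vote} to them at time $T$.

\emph{Letters.} Take the letter expert with start round $s$ and the interval of any one reference in $H$. By Lemma~\ref{lem:align}, it votes correctly on the image of every letter of $S$. Hence
\begin{equation}
\label{eq:letters}
  M_0\le2\lambda+2\sum_{j\ge1}M_j.
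\end{equation}

\emph{Variables.} Fix $j\ge1$, and draw $g_1,g_2$ independently and uniformly from $H$. By Lemma~\ref{lem:match}, the expert $E(y_j,g_1,g_2)$ votes correctly on all the rounds counted by $M_j$. We bound the expected number of mistake rounds on which it votes incorrectly.

Case (B) of Lemma~\ref{lem:match} occurs only on images of variables $y_{j'}$ with $j'>j$, by the first property of $H$. For case (A), fix a round $t$ and the corresponding position $q$. The occurrences of terms $G$ in $S$ that contain $q$ are nested. For each $g\in H$, their images under $g$ therefore have distinct lengths. So the sets
\[
  H_G=\{g\in H: g(G)=g(y_j)\}
\]
are pairwise disjoint. If $h$ violates $G=y_j$, then $|H_G|\le|H|/D$ by the second property of $H$. Thus the probability of (A) on round $t$ is at most
\[
  \sum_{G:\,h(G)\ne h(y_j)}\left(\frac{|H_G|}{|H|}\right)^2\le\frac1D\sum_G\frac{|H_G|}{|H|}\le\frac1D.
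\]
This is the step that needs two references. The mistakes of AV do not depend on the draw, so averaging Lemma~\ref{lem:vote} gives
\begin{equation}
\label{eq:variables}
  M_j\le2\lambda+2\sum_{j'>j}M_{j'}+\frac{2M}{D}.
\end{equation}

\emph{Summation.} Put $B=2\lambda+2M/D$ and $N_j=\sum_{j'\ge j}M_{j'}$. By \eqref{eq:letters} and \eqref{eq:variables}, $N_j\le3N_{j+1}+B$ for $0\le j\le k$, and $N_{k+1}=0$. Therefore
\[
  M=N_0\le\frac{3^{k+1}}2\,B\le3^{p+1}\left(\lambda+\frac MD\right)=\frac{D\lambda}2+\frac M2,
\]
and $M\le D\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\textbf{Feasibility.} Every expert of AV has a bounded number of indices, and its vote is computable in polynomial time. The state consists of the history and the weights, which have $O(n)$ bits each. So AV is computationally feasible, and we can take $\lambda=O(\log n)$ with a constant that does not depend on $p$.

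\textbf{Arithmetic repetition.} Take a smallest arithmetic repetition system for $x$. Each literal costs at most one mistake, and each repetition costs at most $1+2\lambda$ by Lemma~\ref{lem:copy}. This gives \eqref{eq:main-arc}.

\textbf{Programs.} Let $P$ be a tame program witnessing $\PC_p(x)$. For the segments of subroutines with at most one copied parameter, use the interpolation rule. By Proposition~\ref{prp:chains} and Lemma~\ref{lem:interpolate}, it has capacity $6$, and each phrase of the third kind costs at most $2\lambda$ mistakes. All other subroutines are delimited, and for their segments we use the spread rule. By Lemmas~\ref{lem:spread} and~\ref{lem:phrase-cost}, it has capacity $p!\,(2D)^p$, and each phrase of the third kind costs at most $D\lambda$ mistakes. The remaining phrases cost at most $1+2\lambda\le D\lambda$ each. By Lemma~\ref{lem:phrases},
\[
  M_{\mathrm{AV}}(x)\le\max\bigl(6,\;p!\,(2D)^p\bigr)\cdot|P|\cdot D\lambda.
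\]
Since $D=2\cdot3^{p+1}$, this gives \eqref{eq:main}. \qed

\section{Lower Bounds}
\label{sec:apx-lower}

In this appendix we prove Propositions~\ref{prp:separation} and~\ref{prp:hard}.

\subsection{Proof of Proposition~\ref{prp:separation}}

\textbf{The program.} The word $x$ is a prefix of $\prod_{i\ge0}\mathtt a^{2i}\mathtt b$. Put
\[
  A_0\to\mathtt{aa},\qquad A_{k+1}\to A_kA_k,\qquad F_0(y)\to y,\qquad F_{k+1}(y)\to F_k(y)\,F_k(A_k\,y).
\]
By induction, $\val(F_k)=\prod_{i<2^k}\mathtt a^{2i}y$. So $F_K(\mathtt b)$ prints a word of length $4^K$, and $\PC_1(x)=O(\log n)$.

\textbf{The lower bound.} Call a position \emph{special} if it equals $u^2-1$ for a prime $u\le\sqrt n$. There are $n^{1/2-o(1)}$ special positions. It suffices to show that one repetition \eqref{eq:repetition} covers at most $n^{o(1)}$ of them, uniformly in its parameters.

We may assume that $\ell\ge2$, so that $a,b,d,e<n$. Suppose the repetition covers $b+ek=u^2-1$. Its source carries the letter $\mathtt b$, so $a+dk=v^2-1$ with $1\le v<u$. Eliminating $k$ gives
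\[
  du^2-ev^2=c,\qquad\text{where }c=d(b+1)-e(a+1)\text{ and }|c|\le n^2.
\]
If $c=0$, the fraction $v/u$ is determined by $d$ and $e$. It is in lowest terms because $u$ is prime, so there is at most one $u$.

Suppose $c\ne0$, and put $\alpha=du+v\sqrt{de}$. Then $\alpha\,(du-v\sqrt{de})=dc$, so $\alpha$ determines $u$. Also $1\le\alpha\le2n^{3/2}$. Let $\tau$ be the number of positive divisors of $dc$. The divisor bound gives $\tau=n^{o(1)}$.

If $de$ is a square, then $\alpha$ is a positive divisor of $dc$, so there are at most $\tau$ choices. Otherwise, $\alpha$ is an algebraic integer of norm $dc$ in a real quadratic field. This field has at most $\tau$ ideals of norm $|dc|$. Two positive generators of the same ideal differ by a power of the fundamental unit, which is at least $(1+\sqrt5)/2$. So each ideal has $O(\log n)$ generators in $[1,2n^{3/2}]$. In both cases there are $n^{o(1)}$ choices for $u$. \qed

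\subsection{Proof of Proposition~\ref{prp:hard}}

Put $\kappa=\max(\ell,\lceil\ell^{2/\varepsilon}\rceil)$. Sample a function on $\kappa$ bits, and fix all but $\ell$ of its inputs to $0$. The resulting function $f$ has a branching program with $\poly(\ell)$ nodes. Let $x[t]$ be the value of $f$ on the binary digits of $t$, least significant first.

\textbf{The program.} For an inner node $w$ of the branching program, let $i(w)<\ell$ be the index of the bit it reads, and let $w_0,w_1$ be its successors. For $0\le j\le i(w)$, introduce a subroutine $R_{w,j}(y,z)$ with two bodies. If $j<i(w)$, both bodies are $R_{w,j+1}(y,z)$. If $j=i(w)$, the body selected by the bit $\beta$ is $R_{w_\beta,0}(y,y)$. For a sink $w$, the subroutine $R_{w,0}(y,z)$ prints the output of the sink.

If $y$ consists of $\ell$ bits followed by $\#$, then $R_{\mathrm{root},0}(y,y)$ prints the value of $f$ on these bits. Put
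\[
  F_0(y)\to R_{\mathrm{root},0}(y,y),\qquad F_{k+1}(y)\to F_k(0y)\,F_k(1y).
\]
Then $F_\ell(\#)$ prints $x$. This program has size $\poly(\ell)$, and every argument is a string of bits followed by $\#$, hence a term.

\textbf{Hardness.} Given oracle access to the function, we can run a feasible predictor on $x$ and count its mistakes in time $2^{O(\ell)}$. For large $\ell$ this is less than $2^{\kappa^\varepsilon}$. If the function is uniformly random, the predictor makes at least $n/3$ mistakes with probability $1-o(1)$. If it made fewer than $n/3$ mistakes for every function in the support of the pseudorandom distribution, we would have a distinguisher with advantage $1-o(1)$, contrary to the assumption. \qed

\end{document}
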